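# The linear programming bound for optimal tracking is sharp

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Rosenbaum and Tankov bounded the small-cost limit of optimal tracking from below by the time integral of the value of a linear program. They later showed that the bound is attained in explicitly solvable cases. We prove that it is attained in every dimension, for general costs, and for every combination of regular, singular and impulse control. If singular or impulse control is available, the target may be an arbitrary semimartingale. We also show that the lower bound holds almost surely, for every semimartingale, along any sequence of scales with $\sum_n e^{-c/\eta_n^2}<\infty$ for all $c>0$. This summability condition cannot be weakened.

## 1. Introduction

### 1.1 The problem

Fix a horizon $T$ and a filtered probability space satisfying the usual conditions. The target $X^\circ$ is an $\mathbb R^d$-valued càdlàg semimartingale with $X^\circ_0=0$. Put $Z=-X^\circ$.

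Write the Lebesgue decomposition of the continuous quadratic variation as
$$d[Z]^c_t=a_t\,dt+dC^{\rm sing}_t,\qquad \Sigma=\operatorname{tr}C^{\rm sing}.$$
Taking predictable densities with respect to $dt+d\operatorname{tr}[Z]^c$, we may assume that $a$ is predictable and positive semidefinite. We also obtain a predictable set $\mathcal N$ that carries $d\Sigma$ and satisfies $\int_0^T1_{\mathcal N}\,dt=0$.

A *strategy* is a process
$$Y_t=\int_0^tu_s\,ds+\int_{[0,t]}\gamma_s\,d\varphi_s+\sum_{\tau_j\le t}\xi_j,$$
whose three terms are as follows.

- *Regular control:* $u$ is progressive and pathwise integrable.
- *Singular control:* $\varphi$ is adapted, càdlàg and nondecreasing, and $\gamma$ is progressive with values in $\mathbb S=\{\gamma:|\gamma|_1=1\}$.
- *Impulse control:* the $\tau_j$ are strictly increasing stopping times, finitely many of which lie in $[0,T]$, and $\xi_j$ is $\mathcal F_{\tau_j}$-measurable.

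We fix any nonempty set of *available* control types, and the other terms must vanish. We say that *jumps are available* if singular or impulse control is.

The deviation is $X=Y+Z$. The normalized cost at scale $\eta>0$ is
$$J^\eta(Y)=\int_0^T\big(D_{\theta_t}(X_t/\eta)+Q_{\theta_t}(\eta u_t)\big)dt+\eta\int_{[0,T]}P_{\theta_t}(\gamma_t)\,d\varphi_t+\eta^2\sum_{\tau_j\le T}K_{\theta_{\tau_j}}(\xi_j/\eta).$$
The parameter $(\theta_t)$ is a càdlàg process in a metric space $(\Theta,\mathsf d)$ whose closed balls are compact. The functions $D_\theta,Q_\theta,P_\theta,K_\theta:\mathbb R^d\to[0,\infty)$ vanish at $0$. We assume the following throughout.

**(C1)** $D_\theta$ and $Q_\theta$ are continuous, and $D_\theta(x)\to\infty$ and $Q_\theta(u)/|u|\to\infty$ at infinity. There are $p>0$ and $q>1$ such that, for all $\theta$ and $\delta>0$ and some $C=C(\theta,\delta)$,
$$\begin{aligned}D_\theta(x+y)&\le(1+\delta)D_\theta(x)+\delta+C|y|^p,\\ Q_\theta(u+v)&\le(1+\delta)Q_\theta(u)+\delta+C|v|^q.\end{aligned}\tag{1}$$

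**(C2)** $P_\theta$ and $K_\theta$ are Borel and at most $C(\theta)(1+|\xi|)$. The function $P_\theta$ is positively homogeneous of degree one.

**(C3)** $c_\theta\le e^{\mathsf d(\theta,\theta')}c_{\theta'}$ for $c=D,Q,P,K$.

By (C3), the constants in (C1) and (C2) can be chosen uniformly on compact subsets of $\Theta$.

Condition (C1) holds for continuous functions that are positive off the origin and homogeneous of degrees $p$ and $q$. To check (1), separate the cases $|y|\le\epsilon|x|$ and $|y|>\epsilon|x|$. Convexity is not assumed, and matrix-valued weights and inhomogeneous costs such as $|u|^2+|u|$ are allowed.

The model of [1] is the case $\theta=(r,l,k,h)\in(0,\infty)^4$, with the logarithmic sup-metric and
$$D_\theta=rD,\qquad Q_\theta=lQ,\qquad P_\theta=hP,\qquad K_\theta=kF+hP.$$
In the notation of [1], $\eta=\varepsilon^\beta$ and $J^\eta=\varepsilon^{-\beta\zeta_D}J^\varepsilon$.

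**The linear program.** Let
$$A^uf=\tfrac12\operatorname{tr}(a\nabla^2f)+u\cdot\nabla f,\qquad Bf(x,\gamma,z)=\frac{f(x+z\gamma)-f(x)}z,$$
with $Bf(x,\gamma,0)=\gamma\cdot\nabla f(x)$. Put $U=\mathbb R^d$ if regular control is available, and $U=\{0\}$ otherwise. Following [1], define
$$I(a,\theta)=\inf\Big\{\int(D_\theta(x)+Q_\theta(u))\,d\mu+\int P_\theta(\gamma)\,d\nu+\int K_\theta(\xi)\,d\rho\Big\}.$$
Here $\mu$ is a probability measure on $\mathbb R^d\times U$. The measures $\nu$ on $\mathbb R^d\times\mathbb S\times[0,\infty)$ and $\rho$ on $\mathbb R^d\times(\mathbb R^d\setminus\{0\})$ are finite, and each is zero if its control type is unavailable. The constraint is
$$\int A^uf(x)\,d\mu+\int Bf\,d\nu+\int(f(x+\xi)-f(x))\,d\rho=0\qquad\text{for all }f\in C_c^2(\mathbb R^d).\tag{2}$$
Directly from the definition,
$$I(0,\theta)=0,\qquad I(a,\theta)\le e^{\mathsf d(\theta,\theta')}I(a,\theta').\tag{3}$$
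We show in Theorem 4 that $I$ is finite and continuous. Put
$$\mathcal I=\int_0^TI(a_t,\theta_t)\,dt.$$

### 1.2 Previous results

The main theorem of Cai, Rosenbaum and Tankov [1, Theorem 2.1, with variants in Theorems 3.1–3.4] states that $\mathbb P(J^\eta(Y^\eta)>\mathcal I-\delta)\to1$ for all strategies $Y^\eta$ and all $\delta>0$. It assumes a continuous Itô target with continuous drift, continuous positive definite $a$, continuous weights, and measurability of $I$.

Their companion paper [2] computes the limiting cost of feedback strategies, under existence and ergodicity assumptions. It concludes that $\mathcal I$ is attained when the linear program has an optimizer of that feedback form. This is verified in explicitly solvable cases, such as one-dimensional problems with quadratic loss, or quadratic loss with a constant fixed cost in $\mathbb R^d$. I know of no earlier general attainment theorem.

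Sharp results are known for several related problems.

- Fukasawa [3] and Gobet and Landon [4] treat the discretization of stochastic integrals. The results of [4] hold almost surely along square-summable sequences of scales.
- Multidimensional Markovian utility maximization with particular frictions is treated by PDE methods in [5–8].
- Autran [9] finds the exact asymptotic expected cost for scalar fractional targets with quadratic loss and proportional costs. The preprint [10] studies convergence rates under a quadratic cost of speed. Both are complementary to this paper.

### 1.3 New results

**Theorem 1 (almost sure lower bound).** *Let $X^\circ$ be any semimartingale. The process $\theta$ need not be adapted. Suppose that*
$$\sum_ne^{-c/\eta_n^2}<\infty\qquad\text{for every }c>0.\tag{4}$$
*Then, for all strategies $Y^n$,*
$$\liminf_nJ^{\eta_n}(Y^n)\ge\mathcal I\qquad\text{almost surely.}$$
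*Consequently, for every $\delta>0$,*
$$\lim_{\eta\to0}\ \sup_Y\ \mathbb P\big(J^\eta(Y)\le\min(\mathcal I,1/\delta)-\delta\big)=0.$$

Condition (4) holds as soon as $\eta_n^2\log n\to0$.

We write $Z\in\mathcal H^2$ if $Z=M+V$, where $M$ is a square-integrable martingale and $V$ is adapted with square-integrable total variation on $[0,T]$.

**Theorem 2 (attainment).** *Let $\theta$ be adapted, and suppose that one of the following holds.*

**(A)** *Jumps are available, or $1/p+1/q>1$. The target is any semimartingale.*

**(B)** *Only regular control is available, and $1/p+1/q\le1$. Moreover $Z=\int b\,dt+M$, where $M$ is a continuous local martingale with $d\langle M\rangle=a\,dt$, and*
$$\int_0^T(|b_t|^q+|a_t|^\alpha)\,dt<\infty\ \text{ a.s.},\qquad\alpha=\frac{pq}{p+q}.\tag{5}$$

*Then $\mathcal I<\infty$ almost surely, and there are strategies $Y^\eta$ in the given filtration such that*
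$$J^\eta(Y^\eta)\longrightarrow\mathcal I\qquad\text{in probability as }\eta\to0.$$

*Suppose in addition that:*

**(Int)** *$\theta$ takes values in a fixed compact set; in case (A), $Z\in\mathcal H^2$; in case (B), the integral in (5) has finite mean.*

*Then the strategies can be chosen so that the convergence holds in $L^1$, and*
$$\lim_{\eta\to0}\inf_Y\mathbb EJ^\eta(Y)=\mathbb E\mathcal I<\infty.$$

Every target allowed in [1] falls under (A) or (B). Thus, under (C1)–(C3), **all five lower bounds of [1] are attained in every dimension**. No continuity or nondegeneracy of $a$ is needed, and nothing is assumed about optimizers of the linear program. In case (A), the drift, the jumps and the singular part of the quadratic variation contribute nothing to the limit.

**Theorem 3 (the restrictions are needed).** *Let $d=1$, with regular control only.*

1. *Let $T=1$, $D(x)=x^2$, $Q(u)=u^2$, and let $Z$ be a Brownian motion. If $\eta_n\to0$ and (4) fails, there are strategies $Y^n$ with $\liminf_nJ^{\eta_n}(Y^n)<\mathcal I$ almost surely.*
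2. *Let $D(x)=|x|^p$ and $Q(u)=|u|^q$, with $1/p+1/q\le1$. There is a target with one jump for which $\mathcal I=0$, but $J^\eta$ is bounded away from zero, uniformly over strategies and $\eta\le1$.*

The attaining strategies are not given in closed form, and no rate of convergence is claimed.

**Method.** Section 2 approximates $I$ from below by bounded smooth subsolutions and from above by finite regenerative rules. Subsolutions give Theorem 1 through Itô's formula. Regenerative rules give Theorem 2 by superposition.

Duality between occupation measures and subsolutions is a classical idea [11, 12], and its easy half appears in [1, Lemma 8.1]. Mollifying a value function to obtain a smooth subsolution is also standard [13]. Our function $w$ is an analogue of the Mañé potential of weak KAM theory. Terminal resets are used for concatenation in [9]. The differentiation step in Section 3 follows the blow-up method of [14].

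## 2. Two descriptions of the linear program

In this section we fix $\theta$ and omit it from the notation. Write $a=\sigma\sigma^\top$, where $\sigma$ is a possibly singular $d\times d$ matrix.

Let $H(\xi)$ be the cheapest available price of a jump $\xi$. Thus $H$ is $P$, $K$ or $\min(P,K)$, and each jump is executed with the cheaper available type. If jumps are unavailable, all jumps and all conditions involving $H$ are omitted.

**Certificates.** A *certificate* is a function $f\in C^2_b(\mathbb R^d)$, that is, bounded with bounded continuous first and second derivatives, such that
$$f(x)\le f(x+\xi)+H(\xi)\qquad\text{for all }x,\xi.\tag{6}$$
If singular control is available, (6) implies $Bf+P(\gamma)\ge0$, including at $z=0$. The *level* of $f$ is
$$\lambda_f(a)=\inf_{x\in\mathbb R^d,\ u\in U}\{A^uf(x)+D(x)+Q(u)\}.$$
It is finite, because $Q$ is superlinear, and it is Lipschitz in $a$.

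**Plans.** Let $W$ be a standard Brownian motion with its natural filtration. A *plan* consists of:

- a bounded stopping time $\tau$ with finitely many values;
- a bounded progressive $U$-valued process $u$;
- deterministic times $0\le s_1\le\dots\le s_k$ and bounded $\mathcal F^W_{s_i}$-measurable jumps $\xi_i$, with $\xi_i=0$ on $\{s_i>\tau\}$.

Simultaneous jumps are made in order and charged separately. Started from $x$, the plan has state and cost
$$x_t=x+\sigma W_t+\int_0^tu_s\,ds+\sum_{s_i\le t}\xi_i,\qquad \mathcal C=\int_0^\tau(D(x_t)+Q(u_t))\,dt+\sum_iH(\xi_i).$$

**Resets.** A *reset* from $x$ lasts one unit of time and applies the displacement $-x$. It does so by an immediate jump if jumps are available, and at constant speed otherwise. It ends at $\sigma$ times the increment of $W$ during the reset. Its expected cost is at most
$$G(x)=C_0(1+|\sigma|+|x|)^{\max(p,q)},$$
where $C_0$ depends only on the cost functions.

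**Cycles.** A *cycle* $\mathfrak c$ consists of finitely many plans and a Borel rule that selects one of them as a function of a standard Gaussian vector $\zeta$ independent of $W$. The cycle starts at $\sigma\zeta$, runs the selected plan until $\tau$, and then resets. Its initial and final states both have law $N(0,a)$. Define
$$\Lambda(\mathfrak c,\sigma)=\frac{\mathbb E[\mathcal C+G(x_\tau)]}{\mathbb E[\tau+1]}.$$
This is finite and bounds the ratio of mean cost to mean length from above. For a fixed cycle it is continuous in $\sigma$, by dominated convergence.

**Theorem 4.** *We have*
$$\sup_f\lambda_f(a)=I(a,\theta)=\inf_{\mathfrak c}\Lambda(\mathfrak c,\sigma),$$
*where $f$ ranges over certificates and $\mathfrak c$ over cycles. The function $I$ is finite and jointly continuous.*

*Proof.* **Step 1: $\lambda_f\le I\le\Lambda$.** Let $(\mu,\nu,\rho)$ be feasible with finite cost, so that $\int|u|\,d\mu<\infty$. Multiply a certificate $f$ by smooth cutoffs $\chi_0(\cdot/R)$, where $\chi_0$ has compact support and equals $1$ near $0$. The products are bounded in $C^2_b$ for $R\ge1$, so dominated convergence extends (2) to $f$. Adding (2) to the objective gives $\lambda_f\le I$.

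Given a cycle, let $\mu$ be the expected occupation measure of $(x_t,u_t)$ over $[0,\tau+1]$. Let each nonzero impulse $\xi$ from $x$ contribute unit mass at $(x,\xi)$ to $\rho$. Let each nonzero singular jump contribute mass $|\xi|_1$ at $(x,\xi/|\xi|_1,|\xi|_1)$ to $\nu$. Take expectations of these masses, and divide all three measures by $\mathbb E[\tau+1]$. The initial and final laws agree, so Itô's formula gives (2). Hence $I\le\Lambda(\mathfrak c,\sigma)$.

Put $\lambda=\inf_{\mathfrak c}\Lambda(\mathfrak c,\sigma)\in[0,\infty)$. It remains to construct certificates with levels approaching $\lambda$.

**Step 2: a rough subsolution.** For a plan $\pi$ started from $x$, put
$$w_\pi(x)=\mathbb E[\mathcal C+G(x_\tau)-\lambda(\tau+1)],\qquad w=\inf_\pi w_\pi .$$
Each $w_\pi$ is continuous. By the Lindelöf property, $w$ is the decreasing limit of $v_k=\min_{j\le k}w_{\pi_j}$ for some sequence of plans. Take $\pi_1$ to be the plan that stops at once, so that $w\le v_k\le G$.

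Selecting the first minimizing plan at $\sigma\zeta$ defines a cycle. Thus $\mathbb Ev_k(\sigma\zeta)\ge0$, by the definition of $\lambda$. Monotone convergence gives $\mathbb Ew(\sigma\zeta)\ge0$. In particular, $w(x_0)>-\infty$ for some $x_0$.

Prefixing a jump to a plan shows that $w$ satisfies (6). Next, use a constant speed $u\in U$ until time $t$, and then the best of $\pi_1,\dots,\pi_k$ for the state reached. This is again a plan. Letting $k\to\infty$ gives
$$w(x)\le\mathbb E\Big[\int_0^t\big(D(x+us+\sigma W_s)+Q(u)-\lambda\big)ds+w(x+ut+\sigma W_t)\Big].\tag{7}$$

We claim that $\int_{|y|\le R}|w(y)|\,dy$ grows at most polynomially in $R$. If jumps are available, this follows from
$$w(x_0)-H(y-x_0)\le w(y)\le G(y).$$
Otherwise, use (7) with $x=x_0$, $t=1$ and $u=y-x_0$. The function $g=G-w\ge0$ then satisfies
$$\mathbb Eg(y+\sigma W_1)\le C(1+|y|)^{\max(p,q)}.$$
The claim follows because
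$$\mathbb P(|\sigma W_1|\le1)\int_{|y|\le R}g(y)\,dy\le\int_{|y|\le R+1}\mathbb Eg(y+\sigma W_1)\,dy.$$

**Step 3: smoothing.** Fix $\delta>0$. Let $\psi$ be the probability density proportional to $\exp(-\sqrt{1+|x/\epsilon|^2})$. Every derivative of $\psi$ is bounded in absolute value by a constant times $\psi$. By (1), we can fix $\epsilon$ so small that
$$(1+D)*\psi\le(1+\delta)(1+D).$$
Put $D_j=(1+\delta)^j(1+D)-1$. Then $D_j\ge D$ and $D_j*\psi\le D_{j+1}$.

Call a smooth function $f$ a *$j$-subsolution* if it satisfies (6) and
$$A^uf+D_j+Q(u)\ge\lambda\qquad\text{on }\mathbb R^d\times U.$$

By Step 2, $w_1=w*\psi$ is smooth, and it and all its derivatives have polynomial growth. Convolve (6) and (7) with $\psi$. In the second inequality, apply Itô's formula to $w_1$, divide by $t$ and let $t\downarrow0$. This shows that $w_1$ is a $1$-subsolution.

We shall truncate twice, using the following observation. Let $f$ be a $j$-subsolution. Let $\chi$ be smooth, with $0\le\chi'\le1$ and with $\chi'(f)=1$ on the compact set $\{D\le\lambda\}$. Then $\chi(f)$ satisfies (6), and
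$$\begin{aligned}A^u\chi(f)+D_j+Q&=\chi'(f)(A^uf+D_j+Q)+(1-\chi'(f))(D_j+Q)+\tfrac12\chi''(f)|\sigma^\top\nabla f|^2\\&\ge\lambda+\tfrac12\chi''(f)|\sigma^\top\nabla f|^2.\end{aligned}\tag{8}$$

**Step 4: positivity and a gradient bound.** Choose such a $\chi$ for $f=w_1$ that is convex, equals $1$ near $-\infty$, and has slope $1$ near $+\infty$. By (8), $w_2=\chi(w_1)\ge1$ is a $1$-subsolution. Its derivatives have polynomial growth.

Hence $w_3=w_2*\psi\ge1$ is a $2$-subsolution. Since $w_2$ is positive, the bounds on the derivatives of $\psi$ give
$$|\nabla w_3|+|\nabla^2w_3|\le Cw_3.\tag{9}$$
We also claim that
$$|\nabla w_3|\le C(1+D).\tag{10}$$

If jumps are available, (6) gives $|w_2(x-y)-w_2(x)|\le C(1+|y|)$. Since $\int\nabla\psi=0$, the gradient $\nabla w_3$ is then bounded.

Otherwise $U=\mathbb R^d$. Minimizing $u\cdot\nabla w_2$ over $|u|\le N$ in the subsolution inequality gives
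$$N|\nabla w_2|\le\tfrac12\operatorname{tr}(a\nabla^2w_2)+D_1+\max_{|u|\le N}Q(u).$$
Convolve with $\psi$. After one integration by parts, the first term on the right is at most $C_1\,|\nabla w_2|*\psi$, where $C_1$ does not depend on $N$. Taking $N=C_1+1$ yields $|\nabla w_2|*\psi\le D_2+C$. This proves (10).

**Step 5: boundedness.** Let $\epsilon'>0$. Since $\int^\infty dt/t=\infty$, there is a smooth $\chi$ with the following properties:

- $0\le\chi'\le1$, and $\chi(t)=t$ for $t\le\max_{\{D\le\lambda\}}w_3$;
- $\chi$ is constant near $+\infty$;
- $|\chi''(t)|\le\epsilon'/t$ for $t\ge1$.

By (9), $\chi(w_3)\in C_b^2$. By (9) and (10),
$$|\chi''(w_3)|\,|\sigma^\top\nabla w_3|^2\le C\epsilon'(1+D).$$
Since $D_3-D_2\ge\delta(1+D)$, inequality (8) shows that $\chi(w_3)$ is a $3$-subsolution for small $\epsilon'$.

As $Q,H\ge0$, the function $f=(1+\delta)^{-3}\chi(w_3)$ is a certificate with
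$$\lambda_f(a)\ge(1+\delta)^{-3}(1+\lambda)-1.$$
Letting $\delta\to0$ proves both equalities.

**Step 6: continuity.** Take $\sigma=\sqrt a$. Then $I(\cdot,\theta)$ is both a supremum and an infimum of continuous functions, so it is continuous. Joint continuity follows from (3). ∎

## 3. Proof of Theorem 1

We use the following inequality of Barlow, Jacka and Yor [15, Proposition 4.2.1]; see also [16]. If $N$ is a real locally square-integrable martingale with $N_0=0$, then for all $x,v>0$,
$$\mathbb P\Big(\sup_{t\le T}|N_t|\ge x,\ [N]_T+\langle N\rangle_T\le v\Big)\le2e^{-x^2/(2v)}.\tag{11}$$

**Step 1: a pathwise inequality.** Fix $\vartheta\in\Theta$ and a certificate $f$ for $\vartheta$. Let $J^\eta_\vartheta(s,t)$ be the cost of a strategy on $(s,t]$, computed with the constant parameter $\vartheta$.

Apply Itô's formula to $F(X)$, where $F(x)=\eta^2f(x/\eta)$. Split each jump of $X$ into the jump of $Z$, then the singular jump, then the impulse. The terms are bounded as follows.

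- By (6), the contributions of singular and impulse control are at least minus their costs.
- The $dt$-term is $\frac12\operatorname{tr}(a_t\nabla^2f)+\eta u_t\cdot\nabla f$, evaluated at $X_t/\eta$. It is at least $\lambda_f(a_t)-D_\vartheta(X_t/\eta)-Q_\vartheta(\eta u_t)$.
- The $dC^{\rm sing}$-term is at least $-C_f\,d\Sigma$.
- For a jump $z$ of $Z$, we have $|F(x+z)-F(x)-\nabla F(x)\cdot z|\le C_f\min(|z|^2,\eta|z|)$.

Therefore, almost surely and for all $s<t$,
$$J^\eta_\vartheta(s,t)\ge\int_s^t\lambda_f(a_v)\,dv-C_f(\Sigma_t-\Sigma_s)-e^\eta_f,\tag{12}$$
where
$$e_f^\eta=2\eta^2\|f\|_\infty+2\eta\sup_{t\le T}\Big|\int_0^t\nabla f(X_{v-}/\eta)\cdot dZ_v\Big|+C_f\sum_{v\le T}\min(|\Delta Z_v|^2,\eta|\Delta Z_v|).$$

**Step 2: the error vanishes almost surely.** Take $\eta=\eta_n$ and $Y=Y^n$. Condition (4) implies $\eta_n\to0$. The last term of $e_f^{\eta_n}$ tends to zero by dominated convergence, because $\sum|\Delta Z|^2<\infty$.

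For the middle term, write $Z=M+V$, where $M$ is a local martingale with bounded jumps and $V$ has finite variation. The contribution of $V$ is pathwise $O(\eta_n)$. The integrals $N^n=\int\nabla f(X^n_-/\eta_n)\cdot dM$ satisfy
$$[N^n]_T+\langle N^n\rangle_T\le\Xi:=\|\nabla f\|_\infty^2\operatorname{tr}([M]_T+\langle M\rangle_T)<\infty.$$
By (11),
$$\mathbb P\Big(\eta_n\sup_t|N_t^n|\ge\delta,\ \Xi\le v\Big)\le2\exp\Big(-\frac{\delta^2}{2v\eta_n^2}\Big).$$
This is summable by (4). Apply the Borel–Cantelli lemma for all rational $\delta,v>0$. It follows that $e_f^{\eta_n}\to0$ almost surely.

**Step 3: differentiation.** Let $\vartheta$ range over a countable dense subset of $\Theta$. By Theorem 4 and the Lindelöf property, each $\vartheta$ has a countable family of certificates with $\sup_f\lambda_f(a)=I(a,\vartheta)$ for all $a$. Fix a sample point at which Steps 1 and 2 hold for all these certificates.

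Let $L_n(t)$ be the true cost of $Y^n$ on $[0,t]$. We may assume that $\liminf L_n(T)<\infty$. By Helly's theorem, a subsequence converges pointwise to a nondecreasing function $L$ with $L(T)=\liminf L_n(T)$. By (C3) and (12),
$$L(t+h)-L(t)\ge\exp\Big(-\sup_{t<v\le t+h}\mathsf d(\theta_v,\vartheta)\Big)\Big(\int_t^{t+h}\lambda_f(a_v)\,dv-C_f(\Sigma_{t+h}-\Sigma_t)\Big).$$

Almost every $t$ is a Lebesgue point of $a$ at which $L'(t)$ exists and $\Sigma'(t)=0$. At such a point, divide by $h$ and let $h\downarrow0$. Right-continuity of $\theta$ gives
$$L'(t)\ge e^{-\mathsf d(\theta_t,\vartheta)}\lambda_f(a_t).$$
Take the supremum over $f$, and then let $\vartheta\to\theta_t$. We obtain $L'(t)\ge I(a_t,\theta_t)$. Hence $L(T)\ge\int_0^TL'(t)\,dt\ge\mathcal I$.

Finally, every sequence of scales tending to zero has a subsequence satisfying (4). This gives the assertion in probability, uniformly over strategies. ∎

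## 4. Proof of Theorem 2

We split $Z$ into a Brownian integral with piecewise constant volatility and a remainder. The first part is tracked almost optimally by repeated cycles. The remainder is tracked by a crude strategy whose cost is small.

A *step process* is an adapted process with finitely many values that is constant on the intervals $[t_i,t_{i+1})$ of a deterministic partition of $[0,T]$. We write $J^\eta(Y,R)$ for the cost when $Z$ is replaced by $R$.

### 4.1 Tracking the remainder

For a semimartingale $R$ with $R_0=0$, consider strategies that use only regular control, or only finitely many jumps $\xi_j$ at strictly increasing stopping times, subject to availability. Put
$$\mathcal E^\eta(Y,R)=\int_0^T\Big(\Big|\frac{Y_t+R_t}\eta\Big|^p+|\eta u_t|^q\Big)dt+\sum_j(\eta^2+\eta|\xi_j|),$$
$$\mathcal E(R)=\limsup_{\eta\to0}\ \inf_Y\ \mathbb E\,\mathcal E^\eta(Y,R).$$

**Lemma 5.**

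*(a) In case (A), there are a constant $C$ and a function $g:(0,\infty)\to(0,\infty)$ tending to zero at infinity such that*
$$\mathcal E(R)\le\mathbb E\int_0^T\big(C\kappa_t^p\,dt+g(\kappa_t)\,d\operatorname{tr}[R]^c_t\big)$$
*for every $R\in\mathcal H^2$ and every positive step process $\kappa$.*

*(b) In case (B), let $R=\int b\,dt+\hat M$. Suppose that $\mathbb E\int_0^T|b|^qdt<\infty$ and that $\hat M$ is a continuous local martingale with $d\langle\hat M\rangle=\hat a\,dt$. Then*
$$\mathcal E(R)\le C\,\mathbb E\int_0^T|\hat a_t|^\alpha dt,\qquad C=C(d,p,q).$$

*Proof.* Write $x_t=(Y_t+R_t)/\eta$, $\varrho=(\kappa^2+|x|^2)^{1/2}$ and $R^*=\sup_{t\le T}|R_t|$. We choose a strategy, an exponent $m$ and a Lyapunov function $\Phi$.

*If jumps are available,* jump to $Y_t=-R_t$ whenever $|Y_{t-}+R_t|\ge\eta\kappa_t$. There are finitely many jumps, because $R$ is càdlàg. Also $|x_t|\le\kappa_t$ and $|Y_t|\le R^*$.

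Put $m=1$ and $\Phi(x)=(1+1/\kappa)\varrho$. A jump from $x$ to $0$, with $|x|\ge\kappa$, lowers $\Phi$ by at least
$$(\sqrt2-1)(1+1/\kappa)|x|\ge(\sqrt2-1)(1+|x|).\tag{13}$$
Moreover $|\nabla^2\Phi|\le C(\kappa^{-1}+\kappa^{-2})$.

*If jumps are unavailable,* put $m=1+p-p/q$ and $\Phi(x)=\varrho^m$. Use the feedback
$$\eta u_t=-x_t\varrho_t^{p/q-1}.$$
This is a pathwise ODE for $Y$ whose right side is locally Lipschitz in $Y$. Since $Y_t\cdot u_t\le0$ whenever $|Y_t|\ge R^*$, its adapted solution is global and satisfies $|Y_t|\le R^*$. Direct computation gives
$$|x|^p+|\eta u|^q\le2\varrho^p,\qquad \eta u\cdot\nabla\Phi=-m|x|^2\varrho^{p-2}\le-\tfrac m2\varrho^p+C\kappa^p.\tag{14}$$
Also $|\nabla\Phi|\le m\varrho^{m-1}$ and $|\nabla^2\Phi|\le C\varrho^{m-2}$. Note that $m>1$, and that $m<2$ exactly when $1/p+1/q>1$.

**(a)** In both constructions $1\le m<2$, and $\|\nabla^2\Phi\|_\infty$ is finite and tends to zero as $\kappa\to\infty$. Let $g(\kappa)$ be a large constant times this norm.

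Apply Itô's formula to $\eta^2\Phi(x_t)$ on an interval $(t_i,t_{i+1})$ on which $\kappa$ is constant. Use $\Phi\ge0$ together with (13) or (14). The part of $\mathcal E^\eta$ incurred on that interval is at most
$$\int_{t_i}^{t_{i+1}}\big(C\kappa_t^p\,dt+g(\kappa_t)\,d\operatorname{tr}[R]^c_t\big)+C(E_1+E_2+E_3),$$
where
$$E_1=\eta^2\Phi(x_{t_i}),\qquad E_2=\Big|\int_{(t_i,t_{i+1})}\eta\nabla\Phi(x_{t-})\cdot dR_t\Big|,$$
$$E_3=\eta^2\sum_{t_i<t<t_{i+1}}\big|\Phi(x_{t-}+\Delta R_t/\eta)-\Phi(x_{t-})-\nabla\Phi(x_{t-})\cdot\Delta R_t/\eta\big|.$$

We show that these three terms tend to zero in $L^1$. The constants $C'$ below may depend on the finitely many values of $\kappa$.

Since $|x_t|\le2R^*/\eta$, for $\eta\le1$ we have
$$E_1\le C'\eta^{2-m}(1+R^*)^m,\qquad \eta|\nabla\Phi(x_{t-})|\le C'\eta^{2-m}(1+R^*)^{m-1}.$$
As $R\in\mathcal H^2$, the Burkholder–Davis–Gundy and Cauchy–Schwarz inequalities give $\mathbb E[E_1+E_2]\to0$.

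The gradient $\nabla\Phi$ is Lipschitz, and it also satisfies $|\nabla\Phi(x)-\nabla\Phi(y)|\le C'|x-y|^{m-1}$. For $m=1$ this holds because $\nabla\Phi$ is bounded. For $m>1$, integrate the bound $|\nabla^2\Phi(x)|\le C|x|^{m-2}$ along a segment. Hence
$$E_3\le C'\sum_{t\le T}\min\big(|\Delta R_t|^2,\ \eta^{2-m}|\Delta R_t|^m\big).$$
This tends to zero in $L^1$ by dominated convergence.

A control jump at one of the finitely many partition points costs at most $\eta^2+2\eta R^*$, which is also negligible. This proves (a).

**(b)** Use the feedback above with constant $\kappa$. We have $m-1=p(1-1/q)$ and $m-2=p(1-1/\alpha)$, with $\alpha\ge1$. Young's inequality gives
$$\eta|b||\nabla\Phi|+\tfrac12|\operatorname{tr}(\hat a\nabla^2\Phi)|\le\tfrac m4\varrho^p+C(\eta^q|b|^q+|\hat a|^\alpha).$$
Apply Itô's formula and (14), localize the martingale term, and use monotone convergence. This yields
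$$\mathbb E\,\mathcal E^\eta(Y,R)\le C\Big(\eta^2\kappa^m+T\kappa^p+\mathbb E\int_0^T(\eta^q|b_t|^q+|\hat a_t|^\alpha)\,dt\Big).$$
Let $\eta\to0$ and then $\kappa\to0$. ∎

### 4.2 Tracking a Brownian integral

In the next lemma we temporarily allow simultaneous jumps, charged separately.

**Lemma 6.** *Let $W$ be a Brownian motion of the filtration and $\bar\sigma$ a matrix-valued step process. Put $\bar Z=\int\bar\sigma\,dW$ and $\bar a=\bar\sigma\bar\sigma^\top$. Suppose that $\theta$ is adapted and takes values in a fixed compact set. For every $\delta>0$ there are controls $\bar Y^\eta$ with*
$$\limsup_{\eta\to0}\mathbb EJ^\eta(\bar Y^\eta,\bar Z)\le\mathbb E\int_0^TI(\bar a_t,\theta_t)\,dt+\delta.$$
*Each $\bar Y^\eta$ consists of a regular control and jumps at finitely many deterministic times $0\le s_1\le\dots\le s_k<T$. The jump sizes have moments of all orders.*

*Proof.* Refine the partition of $\bar\sigma$. Let $\bar\theta_i$ be the first nearest point to $\theta_{t_i}$ in a finite net of the compact set, and put
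$$\mathsf d_i=\sup_{t_i\le t<t_{i+1}}\mathsf d(\theta_t,\bar\theta_i).$$
A càdlàg path is continuous almost everywhere. By bounded convergence, we can choose the partition and the net so that
$$\mathbb E\sum_i(e^{2\mathsf d_i}-1)(t_{i+1}-t_i)\le\delta',\tag{15}$$
for any given $\delta'>0$. For each of the finitely many values of $(\bar\sigma_{t_i},\bar\theta_i)$, use Theorem 4 to fix a cycle with $\Lambda\le I+\delta'$.

On $[t_i,t_{i+1})$, use the rescaled variables
$$x_s=\frac{(\bar Y^\eta+\bar Z)_{t_i+\eta^2s}}\eta,\qquad \widetilde W_s=\frac{W_{t_i+\eta^2s}-W_{t_i}}\eta,\qquad 0\le s<S:=\frac{t_{i+1}-t_i}{\eta^2}.$$
Perform one reset, and then repeat the chosen cycle. Each cycle uses as its vector $\zeta$ the increment of $\widetilde W$ during the preceding reset. At time $S$, abandon the cycle in progress. With the parameter frozen at $\bar\theta_i$, the cost in the original variables is $\eta^2$ times the rescaled cost.

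*Cost of the cycles.* Condition on $\mathcal F_{t_i}$, and imagine the cycles continued forever. Let cycle $j\ge1$ occupy $[S_{j-1},S_j]$, where $S_0=1$. Its cost and length are fixed functionals of the increments of $\widetilde W$ after the stopping time $S_{j-1}-1$, and they are known at time $S_j$.

Since $S_{j+1}-1\ge S_j$, the strong Markov property shows that the odd-numbered cycles are i.i.d., as are the even-numbered ones, with the same law. Apply the strong law of large numbers to their costs and lengths. The total cost of the cycles begun before $S$, divided by $S$, converges as $S\to\infty$ to the ratio of mean cost to mean length. This ratio is at most $I(\bar a_{t_i},\bar\theta_i)+\delta'$.

The convergence also holds in $L^1$. Indeed, at most $S$ cycles have begun, and averages of identically distributed integrable variables are uniformly integrable.

*Cost of the initial resets.* Plans have bounded controls and bounded lengths. Thus there is a constant $\ell$ such that, once the initial reset is over, $|x_s|$ is at most a constant times one plus the oscillation of $\widetilde W$ on $[(s-\ell)^+,s]$. Every moment of the rescaled state passed to the next interval is therefore bounded uniformly for small $\eta$. So the initial resets have total expected cost $O(\eta^2)$.

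*Conclusion.* The true cost on $[t_i,t_{i+1})$ is at most $e^{\mathsf d_i}$ times the frozen cost, and $\mathsf d_i$ is bounded. The $L^1$ convergence and (3) give
$$\limsup_{\eta\to0}\mathbb EJ^\eta(\bar Y^\eta,\bar Z)\le\mathbb E\sum_ie^{2\mathsf d_i}\int_{t_i}^{t_{i+1}}\big(I(\bar a_t,\theta_t)+\delta'\big)dt.$$
The process $I(\bar a_t,\theta_t)$ is bounded, so (15) gives the stated estimate when $\delta'$ is small.

For fixed $\eta$, the number of jumps is bounded. Their times lie in a finite deterministic set, because cycle lengths take finitely many values. Inserting jumps of size zero gives the stated form. The jump sizes are bounded by $C_\eta(1+\sup_{t\le T}|W_t|)$. ∎

### 4.3 Completion of the proof

Assume (Int) until Step 5.

**Step 1: decomposition.** Put $\sigma=\sqrt a$, with $\sigma=0$ after $T$. Pass to the product of the given space with a Wiener space $(\Omega',\mathcal F',\mathbb P')$ carrying a Brownian motion $W'$. Step 3 removes this extension.

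Let $Z^c$ be the continuous martingale part of $Z$, and put $M^{\rm ac}=\int1_{\mathcal N^c}\,dZ^c$. With $\sigma^+$ the pseudoinverse of $\sigma$, define
$$W=\int\sigma^+dM^{\rm ac}+\int(\mathrm{Id}-\sigma^+\sigma)\,dW'.$$
By Lévy's theorem $W$ is a Brownian motion, and $M^{\rm ac}=\int\sigma\,dW$.

Put $\bar\alpha=1$ in case (A) and $\bar\alpha=\alpha$ in case (B). There are step processes $\sigma^n$ such that
$$\mathbb E\int_0^T|\sigma_t-\sigma_t^n|^{2\bar\alpha}dt\to0,\qquad \limsup_n\mathbb E\int_0^TI\big(\sigma_t^n(\sigma_t^n)^\top,\theta_t\big)\,dt\le\mathbb E\mathcal I.\tag{16}$$
To obtain them, first replace $\sigma$ by $\sigma1_{\{|\sigma|\le N\}}$. This does not increase $I$, because $I(0,\theta)=0$. Then approximate in $dt\otimes\mathbb P$-measure by uniformly bounded step processes. Continuity of $I$, bounded convergence and a diagonal choice give (16).

Put $\bar Z^n=\int\sigma^ndW$ and $R^n=Z-\bar Z^n$. We claim that
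$$\mathcal E(R^n)\to0.\tag{17}$$
In case (B) this follows from Lemma 5(b).

In case (A), $R^n\in\mathcal H^2$ and $d\operatorname{tr}[R^n]^c=|\sigma-\sigma^n|^2dt+d\Sigma$, with the Frobenius norm. For every positive step process $\kappa$, Lemma 5(a) gives
$$\limsup_n\mathcal E(R^n)\le\mathbb E\int_0^T\big(C\kappa_t^p\,dt+g(\kappa_t)\,d\Sigma_t\big).$$
The measure $\mathbb E\int(\cdot)(dt+d\Sigma_t)$ is finite and charges no fixed time. In this measure, the predictable indicator $1_{\mathcal N}$ can be approximated by $\{0,1\}$-valued step processes. Take $\kappa=\kappa_1$ where such an approximation equals $1$, and $\kappa=\kappa_0$ elsewhere. The right side then comes arbitrarily close to
$$CT\kappa_0^p+g(\kappa_1)\,\mathbb E\Sigma_T.$$
Letting $\kappa_0\to0$ and $\kappa_1\to\infty$ proves (17).

**Step 2: superposition.** Let $\bar Y$ be a control from Lemma 6 for $\bar Z^n$. Let $Y'$ be a strategy for $R^n$ as in Section 4.1, with $\mathbb E\,\mathcal E^\eta(Y',R^n)<\infty$. Charge all jumps separately. By (1) and (C2),
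$$J^\eta(\bar Y+Y',Z)\le(1+\delta)J^\eta(\bar Y,\bar Z^n)+2\delta T+C_\delta\,\mathcal E^\eta(Y',R^n),\tag{18}$$
where $C_\delta$ does not depend on $n$ or $\eta$.

To obtain a strategy in the sense of Section 1, delay the $i$-th jump of $\bar Y$ from $s_i$ to $s_i+i\epsilon$, keeping its size and type. The new times are distinct. For all but countably many $\epsilon$, they almost surely avoid the jump times of $Y'$, since the law of each such time has at most countably many atoms.

For fixed $\eta$, the expected cost converges to the expectation of the left side of (18) as $\epsilon\downarrow0$. For the jump costs, use right-continuity of $\theta$ and (C3). For the deviation cost, use dominated convergence with the bound
$$2D_{\theta_t}(X_t/\eta)+1+C\Big(\sum_{i\le k}|\xi_i|/\eta\Big)^p,$$
where $X$ is the undelayed deviation and the $\xi_i$ are the jumps of $\bar Y$.

Now take expectations in (18) and optimize over $Y'$. Let $\eta\to0$, then $n\to\infty$, and then $\delta\to0$. By Lemma 6, (16) and (17),
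$$\limsup_{\eta\to0}\inf_Y\mathbb EJ^\eta(Y)\le\mathbb E\mathcal I.\tag{19}$$

**Step 3: removing the extension.** Consider a strategy just constructed on the product space. At a rational time $t$, or at $t=T$, each of its three components agrees almost surely with an $\mathcal F_{t+1/k}\otimes\mathcal F'$-measurable variable, for every $k$.

By Fubini's theorem, the usual conditions and right-continuity of paths, its section at almost every $\omega'\in\Omega'$ is a strategy on the original space. The cost is a pathwise functional, and $Z$ and $\theta$ do not depend on $\omega'$. Some such section therefore has expected cost no larger than the average. Hence (19) holds in the original filtration.

**Step 4: convergence in $L^1$.** We have $J^\eta\le C(1+\mathcal E^\eta)$ for the strategies of Section 4.1. Lemma 5 with $R=Z$ therefore shows that the left side of (19) is finite. Theorem 1 and Fatou's lemma, applied along subsequences satisfying (4), give
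$$\mathbb E\mathcal I\le\liminf_{\eta\to0}\inf_Y\mathbb EJ^\eta(Y).$$
Thus the optimal expected costs converge to $\mathbb E\mathcal I<\infty$.

Choose $Y^\eta$ with $\mathbb EJ^\eta(Y^\eta)\to\mathbb E\mathcal I$. By Theorem 1, $(\mathcal I-J^\eta(Y^\eta))^+\to0$ in probability, and this variable is at most $\mathcal I$. Hence
$$\mathbb E|J^\eta(Y^\eta)-\mathcal I|=\mathbb E[J^\eta(Y^\eta)-\mathcal I]+2\,\mathbb E(\mathcal I-J^\eta(Y^\eta))^+\longrightarrow0.$$

**Step 5: localization.** Now drop (Int). Fix $\theta_*\in\Theta$, and replace $\theta$ by $\theta_*$ from the first time that $\mathsf d(\theta_t,\theta_*)\ge k$.

In case (A), write $Z=M+V$, where $M$ is a local martingale with bounded jumps and $V$ has finite variation. Stop $M$ when $|M|\ge k$, and stop $V$ just before its variation reaches or exceeds $k$. In case (B), stop $Z$ when the running integral in (5) reaches $k$.

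The modified data satisfy (Int). They agree with the original data on $[0,T]$ on events $\Omega_k$ with $\mathbb P(\Omega_k)\to1$. On $\Omega_k$, the costs and $\mathcal I$ are unchanged. Thus $\mathcal I<\infty$ almost surely, and
$$\limsup_{\eta\to0}\ \inf_Y\ \mathbb E\big[1\wedge|J^\eta(Y)-\mathcal I|\big]\le\mathbb P(\Omega_k^c).$$
Letting $k\to\infty$ completes the proof. ∎

## 5. Proof of Theorem 3

**Part 1.** Here $\mathcal I=1$: by [1, Proposition 4.1], the scalar regular-control program with costs $rx^2+lu^2$ has value $a\sqrt{rl}$. The idea is that exponentially many strategies at one scale can, between them, guess some of the future.

Let $N_j=\#\{n:j\le\eta_n^{-2}<j+1\}$, which is finite. Since (4) fails, $\sum_jN_je^{-cj}=\infty$ for some $c>0$. Hence $N_j\ge e^{cj/2}$ for infinitely many $j$, and we consider only those $j$. Choose $c_0\in(0,1)$ with $2^{c_0}\le e^{c/2}$, and put $k=\lfloor c_0j\rfloor$.

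At scale $\eta=j^{-1/2}$, let $\widetilde W_s=\sqrt j\,Z_{s/j}$, and let $x$ solve
$$dx_s=-x_s\,ds+d\widetilde W_s,\qquad x_0=0.$$
Fix a nonzero $\psi\in C_c^\infty(0,1)$ and $\beta>0$. For each deterministic sign vector $e\in\{-1,1\}^k$, put
$$y(s)=\beta\sum_{i=0}^{k-1}e_i\psi(s-i).$$
The adapted strategy with rescaled speed $-x_s+y'(s)$ has rescaled deviation $x_s+y(s)$. Its cost is
$$\frac2j\int_0^jx_s^2\,ds+\frac{2\beta}j\sum_{i=0}^{k-1}e_iG_i+\frac kj\beta^2\int_0^1(\psi^2+\psi'^2)\,ds,$$
where
$$G_i=\int_0^1x_{i+s}\,(\psi-\psi')(s)\,ds.$$

By ergodicity of the Ornstein–Uhlenbeck process, the first term tends to $1$ in probability, and $k^{-1}\sum_i|G_i|$ tends in probability to a constant $g_0$. We have $g_0>0$, because $\psi-\psi'\ne0$ and the stationary covariance kernel $\frac12e^{-|s-t|}$ is strictly positive definite. The minimum cost over the $2^k$ sign vectors therefore converges in probability to
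$$1-2c_0\beta g_0+c_0\beta^2\int_0^1(\psi^2+\psi'^2)\,ds.$$
This is less than $1$ for small $\beta$.

Since $2^k\le N_j$, we can assign these strategies to distinct indices $n$ counted by $N_j$. Use the zero strategy at all other indices. For an index counted by $N_j$, we have $J^{\eta_n}\le(1+1/j)J^{j^{-1/2}}$. Passing to a subsequence of $j$ along which the minimum converges almost surely gives $\liminf_nJ^{\eta_n}(Y^n)<1$ almost surely.

**Part 2.** Take $T=2$ and $Z=1_{[1,2]}$. Then $a=0$, so $\mathcal I=0$.

Since $Y$ is continuous, either $|X_{1-}|\ge1/2$ or $|X_1|\ge1/2$. On the corresponding interval, $(0,1)$ or $(1,2)$, we have $X'=u$.

If $|X|\ge1/4$ throughout that interval, then $J^\eta\ge(4\eta)^{-p}$. Otherwise $|X|$ crosses $[1/4,1/2]$. With $m=1+p-p/q\ge2$, Young's inequality gives
$$|X/\eta|^p+|\eta u|^q\ge\eta^{2-m}|X|^{m-1}|X'|.$$
Hence $J^\eta\ge\eta^{2-m}(2^{-m}-4^{-m})/m$. Both bounds stay away from zero for $\eta\le1$. ∎
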